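\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=16cm,textheight=22.5cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\malt}{\lambda^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Likelihood Asymptotics in Preferential Attachment Trees by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and van der Vaart proved that the maximum likelihood estimator in a parametric preferential attachment tree is strongly consistent and asymptotically normal. Their proof rests on Nerman's limit theorem for general branching processes. We give a short proof of both results in discrete time, using only textbook martingale theorems. The main step is a maximum principle for the degree counts. It yields the Malthusian parameter and the limiting degree distribution together, for sublinear and affine attachment alike.
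\end{abstract}

\section{Introduction and Notation}
\label{sec:intro}

A preferential attachment (PA) tree is grown one node at a time from a root, which is counted as having degree one. Each newcomer has degree one and picks its parent among the nodes already present, a node of degree $k$ having weight $f(k)$. If $N_k(n)$ nodes have degree $k$ when the tree has size $n$, then a given node of degree $k$ is picked with probability
\[
\frac{f(k)}{S(n)},\qquad S(n)=\sum_{j=1}^\infty f(j)N_j(n).
\]
The statistical problem is to estimate the \emph{PA function} $f$ from the observed growth of the tree, within a parametric family such as $f(k)=(k+\alpha)^\beta$.

For affine $f$ the \emph{total preference} $S(n)$ is deterministic, and \citet{GV17} analyzed the likelihood by martingale methods. For other $f$ it is random and involves all the degree counts. \citet{GV22} proved that the maximum likelihood estimator is nevertheless strongly consistent and asymptotically normal in general families of sublinear and affine functions (their Theorems 4.1 and 5.1). The difficulty lies in showing that $S(n)/n$ and $N_k(n)/n$ converge.

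The limits were predicted by \citet{KRL00}, and several proofs are available. \citet{RTV07} embed the tree in a continuous-time branching process and apply the strong law of \citet{Nerman81}, which is built on renewal theory. This is the route of \citet{GV22}. \citet{CSV16} treat $f(k)=o(k)$ by a fluid limit, and analyze the resulting infinite system of differential equations by Perron--Frobenius theory for quasi-compact semigroups. \citet{BBC26}, whose main concern is a two-type model, combine asymptotic pseudo-trajectories with a coupling of nonlinear Markov processes. In the one-type case this covers $f(k)=k^\beta$ for exponents that satisfy an additional inequality. For linear attachment with fitness, \citet{DO14} control the random normalization by iteratively improving bounds on it.

In this paper we prove the two theorems of \citet{GV22}, and the convergence just mentioned, without an embedding, a renewal theorem or a differential equation. Let $c=\limsup S(n)/n$, and let $N_{>k}(n)$ count the nodes of degree larger than $k$. Consider
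\[
Z_0(n)=S(n)-cn,\qquad Z_k(n)=f(k)N_k(n)-cN_{>k}(n),\quad k\ge1.
\]
The drift of $Z_k$ turns out to be a positive multiple of $Z_{k-1}-Z_k$. The bound $Z_0(n)\le o(n)$, which holds by the definition of $c$, is therefore passed on to $Z_1,Z_2,\dots$ in turn. On the other hand, $\sum_{k\ge1}Z_k=Z_0+c$. So at times when $S(n)/n$ is close to $c$, none of these bounds can have slack. This determines $c$, and the limiting degree distribution follows at once.

The drift identity and this use of it appear to be new, but the other devices are known. Forcing equality along a subsequence that attains a limit superior goes back to the proof of the renewal theorem by \citet{EFP49}. Last-exit decompositions are standard in stochastic approximation, and \citet[Section 2.2]{BBC26} use one to obtain, for power functions, a moment bound like our Lemma~\ref{lem:moment}. The consistency proof follows the plan of \citet{Wald49}, with a likelihood ratio bound of the kind used by \citet{AC88}. The final step to asymptotic normality is the classical expansion of the score, as in \citet{GV22}.

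\subsection{Outline of the paper}
Section~\ref{sec:mle} sets up the likelihood. Section~\ref{sec:degrees} states the strong law for the degrees and the two lemmas behind it. The theorems on consistency and asymptotic normality are in Sections~\ref{sec:consistency} and~\ref{sec:normality}. All proofs are given in Section~\ref{sec:proofs}.

\subsection{Notation}
We write $\bbN_+=\{1,2,\dots\}$, and sums over $k$ run over $\bbN_+$. The tail sums of a sequence are $a_{>k}=\sum_{j>k}a_j$, for $k\ge0$. The empirical degree distribution is $P_k(n)=N_k(n)/n$. For a scalar, vector or matrix function $h$ on $\bbN_+$, put $S_h(n)=\sum_k h(k)N_k(n)$, so that $S=S_f$. The history up to size $n$ is $\calF_n$. Dots denote derivatives in the parameter, $\rightsquigarrow$ denotes convergence in distribution, and the constant $C$ may change from line to line.

\subsection{Model}
\label{sec:model}
Let $f_\theta:\bbN_+\to(0,\infty)$, for $\theta\in\Theta\subset\bbR^d$, be such that $\theta\mapsto f_\theta(k)$ is continuous for each $k$. The tree is generated by $f=f_{\theta_0}$, and we assume throughout that either
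\begin{enumerate}[(i)]
\item $f$ is non-decreasing and $f(k)/k\to0$, or
\item $f(k)=k+\alpha$ for some $\alpha>-1$.
\end{enumerate}
This contains the model of \citet{GV22}, in which every $f_\theta$ is non-decreasing and is either of the form (ii) or bounded by $Ck^\beta$ with $\beta<1$.

The degrees at size $n$ add up to $2n-1$, so
\begin{equation}
\label{eq:count}
\sum_k N_k(n)=n,\qquad \sum_k N_{>k}(n)=\sum_k(k-1)N_k(n)=n-1.
\end{equation}
We use (i) and (ii) only through the existence of constants $b$ and $n_0$ with
\begin{equation}
\label{eq:b}
\limsup_{k\to\infty}\frac{f(k)}{k}<b,\qquad S(n)\ge bn\quad\text{for } n\ge n_0.
\end{equation}
In case (i) take $b=f(1)$. In case (ii) we have $S(n)=(2+\alpha)n-1$, and any $b\in(1,2+\alpha)$ will do. Since $f(k)=O(k)$, the ratio $S(n)/n$ is also bounded above.

\section{The Maximum Likelihood Estimator}
\label{sec:mle}
For $t\ge2$, let $D_t$ be the degree of the parent of the $t$th node just before the attachment. Note that $D_t<t$. Under $\theta$,
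\[
\bbP_\theta(D_{t+1}=k\mid\calF_t)=Q_k^\theta(t):=\frac{f_\theta(k)N_k(t)}{S_{f_\theta}(t)},
\]
and we abbreviate $Q_k=Q_k^{\theta_0}$. The likelihood and its logarithm are
\[
L_n(\theta)=\prod_{t=2}^n Q^\theta_{D_t}(t-1),\qquad \ell_n(\theta)=\log L_n(\theta).
\]
A maximum likelihood estimator is a maximizer of $L_n$ over $\Theta$. One exists when $\Theta$ is compact, as $L_n$ is continuous.

The count $N_{>k}$ goes up by one precisely when a parent of degree $k$ is picked. Hence, as observed by \citet{GVCH17},
\begin{equation}
\label{eq:tails}
N_{>k}(n)=\sum_{t=2}^n 1_{\{D_t=k\}},\qquad k\ge1.
\end{equation}

\section{The Limiting Degree Distribution}
\label{sec:degrees}
For $\lambda>0$, define $\pi_0(\lambda)=1$ and
\[
\pi_k(\lambda)=\prod_{j=1}^k\frac{f(j)}{\lambda+f(j)},\qquad \rho(\lambda)=\sum_k\pi_k(\lambda).
\]

\begin{proposition}
\label{prop:lln}
The equation $\rho(\lambda)=1$ has a unique positive root $\malt$. Let $(p_k)$ be the probability distribution on $\bbN_+$ with tails $p_{>k}=\pi_k(\malt)$. Then, for some $s>1$, we have $\sum_k k^sp_k<\infty$ and
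\[
\sum_k k^s\,|P_k(n)-p_k|\to0\qquad\text{almost surely}.
\]
\end{proposition}

The root $\malt$ is known as the Malthusian parameter. From the definitions,
\begin{equation}
\label{eq:p}
f(k)p_k=\malt p_{>k}>0,\qquad \sum_kp_{>k}=1,\qquad \sum_kf(k)p_k=\malt .
\end{equation}
From now on $D$ denotes a random variable with $\bbP(D=k)=p_{>k}$, for $k\ge1$.

The proposition rests on two lemmas. The first keeps mass from escaping to high degrees, and the second is the maximum principle.

\begin{lemma}
\label{lem:moment}
There is $r>1$ such that $\sup_n\sum_k k^rP_k(n)<\infty$ almost surely.
\end{lemma}

\begin{lemma}
\label{lem:max}
Let $c=\limsup_n S(n)/n$, a random variable with values in $[b,\infty)$. Almost surely, for every $k\ge1$,
\[
\limsup_{n\to\infty}\bigl(f(k)P_k(n)-cP_{>k}(n)\bigr)\le0 .
\]
\end{lemma}

We apply the proposition in the following form.

\begin{corollary}
\label{cor:averages}
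Let $h_\theta(k)$ and $g_\theta(k)$ be continuous at $\theta_0$ for each $k$. Suppose that $|h_\theta(k)|\le Ck\log^m(ek)$ and $|g_\theta(k)|\le C\log^m(ek)$, with constants $C$ and $m\ge0$ free of $\theta$ and $k$. Then almost surely, as $n\to\infty$ and $\theta\to\theta_0$ jointly,
\[
\frac{S_{h_\theta}(n)}n\to\sum_kh_{\theta_0}(k)p_k,\qquad
\frac1n\sum_{t=2}^ng_\theta(D_t)\to\bbE g_{\theta_0}(D).
\]
\end{corollary}

\section{Consistency}
\label{sec:consistency}
Call $\theta_0$ \emph{identifiable} if no $f_\theta$ with $\theta\in\Theta\setminus\{\theta_0\}$ is a constant multiple of $f_{\theta_0}$. The next theorem contains Theorem 4.1 of \citet{GV22}. It places no growth condition on $f_\theta$ for $\theta\ne\theta_0$.

\begin{theorem}
\label{thm:consistency}
In the model of Section~\ref{sec:model}, let $\Theta$ be compact and $\theta_0$ identifiable. Then every sequence of maximum likelihood estimators converges to $\theta_0$ almost surely.
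\end{theorem}

\section{Asymptotic Normality}
\label{sec:normality}
Let $U$ be the union of the line segments from $\theta_0$ to the points of $\Theta$ in some small ball around $\theta_0$. If $\theta_0$ is interior to $\Theta$, or if $\Theta$ is convex, we may take $U\subset\Theta$. We assume that $\theta\mapsto f_\theta(k)$ is positive and twice continuously differentiable on $U$, and that for some $C,\gamma>0$, all $\theta\in U$ and all $k$,
\begin{align}
\|\dot f_\theta(k)\|+\|\ddot f_\theta(k)\|&\le Ck\log^\gamma(ek),\label{eq:der1}\\
\Bigl\|\frac{\dot f_\theta}{f_\theta}(k)\Bigr\|+\Bigl\|\frac{\ddot f_\theta}{f_\theta}(k)\Bigr\|&\le C\log^\gamma(ek).\label{eq:der2}
\end{align}
Put $u_\theta=\dot f_\theta/f_\theta$ and $u=u_{\theta_0}$, and define
\[
V_0=\operatorname{Cov}u(D)=\sum_k(uu^T)(k)\,p_{>k}-\Bigl(\sum_ku(k)p_{>k}\Bigr)\Bigl(\sum_ku(k)p_{>k}\Bigr)^T.
\]

\begin{theorem}
\label{thm:normality}
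In the model of Section~\ref{sec:model}, assume \eqref{eq:der1}--\eqref{eq:der2} and let $V_0$ be nonsingular. If $\hat\theta_n\in\Theta$ tends to $\theta_0$ in probability and solves $\dot\ell_n(\hat\theta_n)=0$ with probability tending to one, then
\[
\sqrt n\,(\hat\theta_n-\theta_0)\rightsquigarrow N(0,V_0^{-1}).
\]
This applies to the maximum likelihood estimator when $\Theta$ is compact and $\theta_0$ is an identifiable interior point.
\end{theorem}

This contains Theorem 5.1 of \citet{GV22}. We have spelled out two requirements that are implicit there: the inverse of $V_0$ exists, and the derivative bounds hold on the segments along which the score is expanded. Their bounds are stated with $\log^\gamma k$, and so imply ours.

\section{Proofs of main results}
\label{sec:proofs}
Besides the almost sure convergence of nonnegative supermartingales, we use two standard facts about a martingale difference sequence $(X_t)$ in $\bbR^d$ with $\|X_t\|\le Ct^a$ for constants $C$ and $a<1/2$.
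\begin{enumerate}[(A)]
\item Almost surely, $\sum_{t\le n}X_t=o(n)$.
\item If $n^{-1}\sum_{t\le n}\bbE[X_tX_t^T\mid\calF_{t-1}]$ tends in probability to a constant matrix $V$, then $n^{-1/2}\sum_{t\le n}X_t\rightsquigarrow N(0,V)$.
\end{enumerate}
See Theorem 2.18 and Corollary 3.1 of \citet{HH80}. For (B), use the Cram\'er--Wold device and note that the bound on $X_t$ gives the Lindeberg condition.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
By \eqref{eq:b} we can choose $r\in(1,3/2)$ and $\kappa\in(0,1)$ with $r\limsup_k f(k)/k<\kappa b$. The sum $G(n)=\sum_kk^rN_k(n)$ has increments $G(t+1)-G(t)=\Delta(D_{t+1})$, where
\[
\Delta(k)=1+(k+1)^r-k^r\sim rk^{r-1}.
\]
The choice of $r$ and $\kappa$ gives $\Delta(k)f(k)\le b(C+\kappa k^r)$ for all $k$. Hence, for $t\ge n_0$,
\[
\bbE[G(t+1)-G(t)\mid\calF_t]=\frac1{S(t)}\sum_k\Delta(k)f(k)N_k(t)\le C+\kappa\frac{G(t)}t .
\]
The increments are $O(t^{r-1})$, since $D_{t+1}\le t$, so the martingale part of $G(n)$ is $o(n)$ by (A). Thus there is an almost surely finite $C'$ such that $G(n)\le C'n+\kappa\sum_{t<n}G(t)/t$ for all $n$. The running maximum $m_n=\max_{t\le n}G(t)/t$ then satisfies $m_n\le C'+\kappa m_n$, so that $m_n\le C'/(1-\kappa)$.
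\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Set $Q_0(t)=1$ and recall that $N_{>0}(n)=n$. For $k\ge0$ define
\[
M_k(n)=N_{>k}(n)-\sum_{t=1}^{n-1}Q_k(t),\qquad Z_k(n)=S(n)Q_k(n)-cN_{>k}(n).
\]
Then $M_0=1$, and by \eqref{eq:tails} the other $M_k$ are martingales with increments bounded by one. By (A), almost surely $M_k(n)=o(n)$ for all $k$. We fix such an outcome. The rest of the argument is deterministic, so it does not matter that $c$ depends on the whole path.

Let $k\ge1$. Since $SQ_k=f(k)N_k$ and $N_k=N_{>k-1}-N_{>k}$,
\[
Z_k(n)=f(k)N_{>k-1}(n)-(f(k)+c)N_{>k}(n)=R_k(n)+\sum_{t=1}^{n-1}d_k(t),
\]
where $R_k=f(k)M_{k-1}-(f(k)+c)M_k$ is $o(n)$ and
\[
d_k=f(k)Q_{k-1}-(f(k)+c)Q_k\le f(k).
\]
The same two relations give $Z_{k-1}-Z_k=S\,(Q_{k-1}-Q_k)-cSQ_k/f(k)$. This is the drift identity
\begin{equation}
\label{eq:drift}
d_k(t)=\frac{f(k)}{S(t)}\bigl(Z_{k-1}(t)-Z_k(t)\bigr).
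\end{equation}

Put $B(n)=\max\{Z_k(1),Z_{k-1}(1),\dots,Z_{k-1}(n)\}$, and let $\tau$ be the last time $t\le n$ at which $Z_k(t)\le B(n)$. For $\tau<t\le n$ we have $Z_k(t)>B(n)\ge Z_{k-1}(t)$, and hence $d_k(t)<0$ by \eqref{eq:drift}. Therefore
\[
Z_k(n)=Z_k(\tau)+\sum_{t=\tau}^{n-1}d_k(t)+R_k(n)-R_k(\tau)\le B(n)+f(k)+2\max_{t\le n}|R_k(t)| .
\]
If $\limsup Z_{k-1}(n)/n\le0$, then $\limsup B(n)/n\le0$, and the display gives $\limsup Z_k(n)/n\le0$. As $\limsup Z_0(n)/n=0$ by the definition of $c$, the lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Fix $s\in(1,r)$ and an outcome for which both lemmas hold. Every subsequence has a further subsequence along which $P_k(n)\to x_k$ for all $k$. Call such an $x$ a limit point. By Lemma~\ref{lem:moment} and Fatou's lemma, $\sum_{k>K}k^s(P_k(n)+x_k)=O(K^{s-r})$ uniformly in $n$. Hence $\sum_kk^sx_k<\infty$, and $\sum_kk^s|P_k(n)-x_k|\to0$ along the subsequence. We can thus pass to the limit in \eqref{eq:count} and in Lemma~\ref{lem:max}, which gives
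\begin{equation}
\label{eq:limitpoint}
x_{>0}=1,\qquad \sum_kx_{>k}=1,\qquad f(k)x_k\le c\,x_{>k}\quad(k\ge1).
\end{equation}
The last inequality says that $(c+f(k))x_{>k}\ge f(k)x_{>k-1}$. Consequently
\begin{equation}
\label{eq:lower}
x_{>k}\ge\pi_k(c)\quad(k\ge1),
\end{equation}
with equality for all $k$ if all the inequalities in \eqref{eq:limitpoint} are equalities.

First take a limit point along a subsequence on which $S(n)/n\to c$. Since $f(k)=O(k)$,
\[
\sum_kf(k)x_k=c=\sum_kc\,x_{>k}.
\]
So the inequalities in \eqref{eq:limitpoint} are equalities, $x_{>k}=\pi_k(c)$, and $\rho(c)=1$. The function $\rho$ is strictly decreasing where it is finite. Therefore its root $\malt$ exists and is unique, and $c=\malt$.

Now let $x$ be any limit point. Both sides of \eqref{eq:lower} sum to one over $k$, so they agree for every $k$. Hence $p$ is the only limit point, and the whole sequence converges to it in the stated sense.
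\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:averages}]
Because $|h_\theta(k)|\le Ck^s$,
\[
\Bigl|\frac{S_{h_\theta}(n)}n-\sum_kh_{\theta_0}(k)p_k\Bigr|\le C\sum_kk^s|P_k(n)-p_k|+\sum_k|h_\theta(k)-h_{\theta_0}(k)|\,p_k .
\]
The first term tends to zero by Proposition~\ref{prop:lln}, and the second by dominated convergence. For the other assertion take $h_\theta(k)=\sum_{j<k}g_\theta(j)$. Then $S_{h_\theta}(n)=\sum_{t=2}^ng_\theta(D_t)$ by \eqref{eq:tails}, and $\sum_kh_{\theta_0}(k)p_k=\bbE g_{\theta_0}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
We first bound the likelihood at $\theta_0$ from below. For $\delta\in\{1/2,1/3,\dots\}$ consider the probability distribution
\[
\nu_k=(1-\delta)p_{>k}+\frac{\delta}{k(k+1)},\qquad k\ge1.
\]
The ratio $\prod_{t=2}^n\nu_{D_t}/L_n(\theta_0)$ is a nonnegative supermartingale, and so is bounded almost surely. As $|\log\nu_k|\le C\log(ek)$, Corollary~\ref{cor:averages} gives
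\begin{equation}
\label{eq:lowerlik}
\liminf_{n\to\infty}\frac{\ell_n(\theta_0)}n\ge\sum_kp_{>k}\log\nu_k>-\infty .
\end{equation}

Fix an outcome for which Proposition~\ref{prop:lln} holds and \eqref{eq:lowerlik} holds for every $\delta$. Suppose that the maximizers $\hat\theta_n$ tend to $\theta$ along a subsequence. By compactness it is enough to show that $\theta=\theta_0$. Set
\[
q_k=\frac{f_\theta(k)p_k}{\sum_jf_\theta(j)p_j},
\]
which is read as zero if the series diverges. Fatou's lemma, applied to the denominator of $Q_k^{\theta'}(t)=f_{\theta'}(k)P_k(t)/\sum_jf_{\theta'}(j)P_j(t)$, shows that $\limsup Q_k^{\theta'}(t)\le q_k$ as $t\to\infty$ and $\theta'\to\theta$. Given $K$ and $\eta>0$, there is therefore a $t_0$ such that $Q_k^{\hat\theta_n}(t)\le q_k+\eta$ for $k\le K$, $t\ge t_0$ and all large $n$ in the subsequence.

Every factor of $L_n$ is at most one, so an upper bound results from dropping those with $t\le t_0$ or $D_t>K$. By \eqref{eq:tails}, along the subsequence,
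\[
\frac{\ell_n(\theta_0)}n\le\frac{\ell_n(\hat\theta_n)}n\le\sum_{k\le K}\frac{N_{>k}(n)-N_{>k}(t_0)}n\log(q_k+\eta)\to\sum_{k\le K}p_{>k}\log(q_k+\eta).
\]
Let $\eta\downarrow0$ and then $K\to\infty$. With \eqref{eq:lowerlik} we get $\sum_kp_{>k}\log q_k\ge\sum_kp_{>k}\log\nu_k>-\infty$. In particular $q$ is nonzero, and hence a probability distribution. Since $\nu_k\ge(1-\delta)p_{>k}$,
\[
\sum_kp_{>k}\log\frac{p_{>k}}{q_k}\le\sum_kp_{>k}\log\frac{\nu_k}{q_k}-\log(1-\delta)\le-\log(1-\delta).
\]
The left side is a Kullback--Leibler divergence, and $\delta$ is arbitrarily small. Thus $q_k=p_{>k}=f(k)p_k/\malt$ for all $k$, by \eqref{eq:p}. This makes $f_\theta$ proportional to $f$, and $\theta=\theta_0$ by identifiability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normality}]
Throughout, $\theta$ ranges over $U$. Integrating \eqref{eq:der1} along segments gives $f_\theta(k)\le Ck\log^\gamma(ek)$. For $h_\theta$ as in Corollary~\ref{cor:averages}, that corollary and \eqref{eq:p} show that almost surely
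\begin{equation}
\label{eq:ratio}
\frac{S_{h_\theta}(t)}{S_{f_\theta}(t)}\to\frac1{\malt}\sum_kh_{\theta_0}(k)p_k=\bbE\,\frac{h_{\theta_0}}f(D),\qquad t\to\infty,\ \theta\to\theta_0 .
\end{equation}

The score is $\dot\ell_n(\theta_0)=\sum_{t=2}^nX_t$, where
\[
X_t=u(D_t)-\frac{S_{fu}}{S_f}(t-1)=u(D_t)-\bbE[u(D_t)\mid\calF_{t-1}].
\]
These martingale differences are bounded by $C\log^\gamma(et)$, by \eqref{eq:der2} and $D_t<t$. By \eqref{eq:ratio}, their conditional covariances satisfy, almost surely,
\[
\bbE[X_tX_t^T\mid\calF_{t-1}]=\Bigl(\frac{S_{fuu^T}}{S_f}-\frac{S_{fu}S_{fu}^T}{S_f^2}\Bigr)(t-1)\to V_0 .
\]
Their averages have the same limit, and (B) gives $n^{-1/2}\dot\ell_n(\theta_0)\rightsquigarrow N(0,V_0)$.

The Hessian is given by
\[
\frac{\ddot\ell_n(\theta)}n=\frac1n\sum_{t=2}^n\Bigl(\frac{\ddot f_\theta}{f_\theta}-u_\theta u_\theta^T\Bigr)(D_t)
-\frac1n\sum_{t=1}^{n-1}\Bigl(\frac{S_{\ddot f_\theta}}{S_{f_\theta}}-\frac{S_{\dot f_\theta}S_{\dot f_\theta}^T}{S_{f_\theta}^2}\Bigr)(t).
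\]
Let $n\to\infty$ and $\theta\to\theta_0$ jointly, and write $H=\bbE(\ddot f_{\theta_0}/f)(D)$. The first average tends to $H-\bbE(uu^T)(D)$ by Corollary~\ref{cor:averages}. The second tends to $H-\bbE u(D)\,\bbE u(D)^T$ by \eqref{eq:ratio}, because any fixed number of initial terms stay bounded as $\theta\to\theta_0$. So $\ddot\ell_n(\theta)/n\to-V_0$ almost surely, in this joint limit.

With probability tending to one, the segment from $\theta_0$ to $\hat\theta_n$ lies in $U$ and
\[
0=\frac{\dot\ell_n(\theta_0)}{\sqrt n}+\Bigl(\int_0^1\frac1n\,\ddot\ell_n\bigl(\theta_0+v(\hat\theta_n-\theta_0)\bigr)\,dv\Bigr)\sqrt n\,(\hat\theta_n-\theta_0).
\]
The integral tends to $-V_0$ in probability, since $\hat\theta_n$ is consistent. Slutsky's lemma yields the first assertion. Under the conditions of the second, Theorem~\ref{thm:consistency} shows that the maximum likelihood estimator is consistent. It is then eventually interior to $\Theta$, and so solves $\dot\ell_n=0$.
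\end{proof}

\end{document}
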